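\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{prop}{section}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\gw}{\omega}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\renewcommand{\kappa}{\varkappa}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Solitons on Hopf surfaces]{Generalized K\"ahler-Ricci solitons on Hopf surfaces via weighted polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
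We give a short proof of the theorem of Streets and Ustinovskiy on steady pluriclosed solitons on diagonal Hopf surfaces. In weighted polar coordinates the soliton has a closed formula which is visibly smooth. Its odd and even generalized K\"ahler structures come from two isometric involutions of $\R\times S^3$. The invariant flow of odd type is a scalar quasilinear equation, and linear parabolic theory shows that it converges to the soliton, at an exponential rate.
\end{abstract}


\maketitle

\section{Introduction}

A Hermitian metric is pluriclosed if $\del\delb\gw=0$. Such metrics evolve by the pluriclosed flow $\del_t\gw=-\rho_B^{1,1}$ of Streets and Tian \cite{PCF,PCFReg}, where $\rho_B$ is the Ricci form of the Bismut connection. As in \cite{SU}, a pluriclosed metric is a \emph{steady soliton} if
\begin{equation}\label{f:soliton}
\rho_B^{1,1}=L_X\gw
\end{equation}
for a real holomorphic vector field $X$. Streets \cite{Solitons} found that every diagonal Hopf surface
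\[
M=(\C^2\setminus\{0\})/\langle\gamma_{\ga\gb}\rangle,\qquad
\gamma_{\ga\gb}(z_1,z_2)=(\ga z_1,\gb z_2),\qquad 0<|\ga|,|\gb|<1,
\]
carries one. Streets and Ustinovskiy \cite[Theorem 1.1]{SU} then proved that it is unique among toric solitons, that it is generalized K\"ahler in two ways, and that it attracts the toric flow of odd type. The purpose of this note is to give a simpler proof of their theorem.

Let $I_{\ga\gb}$ be the complex structure of $M$, and put $a=-\log|\ga|>0$, $b=-\log|\gb|>0$. We identify $\R\times S^3$ with $\C^2\setminus\{0\}$ by the weighted polar coordinates
\begin{equation}\label{f:polar}
(z_1,z_2)=(e^{ar}\xi_1,e^{br}\xi_2),\qquad r\in\R,\quad |\xi_1|^2+|\xi_2|^2=1.
\end{equation}
Translations of $r$ and rotations of $\xi_1$ and $\xi_2$ generate the maximal torus $T^3$ of biholomorphisms of $M$, and \emph{invariant} will mean $T^3$-invariant. Let $Y=\Real(az_1\del_{z_1})$, whose flow is $\phi_c(z_1,z_2)=(e^{ac/2}z_1,z_2)$.

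\begin{thm}\label{t:main}
On every diagonal Hopf surface $(M^4,I_{\ga\gb})$ the form
\begin{equation}\label{f:formula}
\gw_{\ga\gb}=\ii\;\frac{a^{-1}e^{-2ar}\,dz_1\wedge d\bar z_1+b^{-1}e^{-2br}\,dz_2\wedge d\bar z_2}{a|\xi_1|^2+b|\xi_2|^2}
\end{equation}
defines an invariant pluriclosed steady soliton $g_{\ga\gb}$, with $X=(a-b)Y$. Every invariant pluriclosed steady soliton equals $\lambda\phi_c^*g_{\ga\gb}$ for some $\lambda>0$ and $c\in\R$. In addition:
\begin{enumerate}
\item There is an odd generalized K\"ahler structure $(g_{\ga\gb},I_{\ga\gb},J_{\odd})$ with $J_{\odd}$ biholomorphic to $I_{\ga\bar\gb}$.
\item There is an even generalized K\"ahler structure $(g_{\ga\gb},I_{\ga\gb},J_{\even})$ with $J_{\even}$ biholomorphic to $I_{\ga\bar\gb}$.
\item The generalized K\"ahler-Ricci flow $g_t$ starting at any invariant odd structure $(g,I_{\ga\gb},J)$ exists on $[0,\infty)$. For some $\lambda>0$ and $c\in\R$, the metrics $\phi_{(a-b)t/\lambda}^*g_t$ converge exponentially in $C^\infty$ to $\lambda\phi_c^*g_{\ga\gb}$.
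\end{enumerate}
\end{thm}

\begin{rmk}
The scale $\lambda$ is normalized to $1$ in \cite{SU}. We state uniqueness using $Y$ rather than $X$, because $X$ vanishes when $a=b$ while the family $\phi_c^*g_{\ga\gb}$ is still nontrivial. The exponential rate in (3) is not asserted in \cite{SU}.
\end{rmk}

We keep from \cite{SU} the logarithmic coordinates, the curvature computation leading to the soliton ODE, and the idea of trapping the flow between translates of the soliton. All of these are rederived below. The proof is shortened in three places.

First, the soliton is defined in \cite{SU} by an implicit equation away from two elliptic curves, and an asymptotic analysis is carried out along these curves. Formula \eqref{f:formula} is global, so there is nothing to extend. The function $e^{(a+b)r}$ behind it is the potential used by Gauduchon and Ornea \cite{GO} to construct locally conformally K\"ahler metrics.

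Second, the even structure is built in \cite{SU} from a complex symplectic form by Joyce's method, extended across the curves, and identified through their periods. We obtain both $J_{\odd}$ and $J_{\even}$ by pulling back $I_{\ga\bar\gb}$ under explicit isometries, so that integrability, smoothness and the biholomorphism type need no separate argument. This device is known for the standard Hopf metric (\cite{Gualtieri}, \cite[Example 2.5]{GH}). It works here because the soliton splits off a line, a fact observed in \cite{Solitons} (cf. \cite{ZZ}).

Third, convergence is deduced in \cite{SU} from a torsion potential estimate, the regularity theory for pluriclosed flow \cite{BI}, and the monotonicity of a Perelman-type energy. We need none of these. The difference between the flow and a translate of the soliton solves one linear scalar equation, which yields the $C^0$ bound, the higher estimates and the convergence. The use of the Harnack inequality in the last step is modelled on Cao's argument for K\"ahler-Ricci flow \cite{Cao}.

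The symmetry hypothesis in the uniqueness statement has since been removed, for generalized K\"ahler solitons in \cite{ASU} and for all pluriclosed solitons in \cite{ZZ}. When $|\ga|=|\gb|$, convergence of the flow without symmetry was shown in \cite{GJS}. We neither use nor reprove these results.

\section{Toric description of the solitons}

\subsection{Coordinates on Hopf surfaces}

The map \eqref{f:polar} is a diffeomorphism, since for $z\neq0$ the function $e^{-2ar}|z_1|^2+e^{-2br}|z_2|^2$ decreases from $\infty$ to $0$ with negative $r$-derivative. In these coordinates
\begin{equation}\label{f:deck}
\gamma_{\ga\gb}(r,\xi_1,\xi_2)=\Bigl(r-1,\ \tfrac{\ga}{|\ga|}\xi_1,\ \tfrac{\gb}{|\gb|}\xi_2\Bigr).
\end{equation}
On the dense set $\{z_1z_2\neq0\}$ we use $w_1=a^{-1}\log z_1$ and $w_2=b^{-1}\log z_2$, and write $w_j=x_j+\ii y_j$. With $s=|\xi_1|^2$ we have
\begin{equation}\label{f:xj}
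x_1=r+\frac{\log s}{2a},\qquad x_2=r+\frac{\log(1-s)}{2b},\qquad
x:=2(x_1-x_2)=\frac{\log s}{a}-\frac{\log(1-s)}{b}.
\end{equation}
Thus $x$ takes all real values, its level sets are the $T^3$-orbits, and the limits $x\to-\infty$ and $x\to+\infty$ correspond to the curves $z_1=0$ and $z_2=0$. The forms $dw_j$ are invariant, so in this coframe the coefficients of an invariant tensor are functions of $x$. A prime denotes the $x$-derivative of these coefficients. Since $\phi_c$ preserves $dw_j$ and sends $x$ to $x+c$, the prime agrees with $L_Y$.

\subsection{Curvature of invariant metrics}

An invariant Hermitian metric has the form
\[
\gw=\ii\,\bigl(k\,dw_1\wedge d\bar w_1+n\,dw_1\wedge d\bar w_2+\bar n\,dw_2\wedge d\bar w_1+l\,dw_2\wedge d\bar w_2\bigr).
\]
The coefficients are inner products of the global fields $\del_{w_1}=az_1\del_{z_1}$ and $\del_{w_2}=bz_2\del_{z_2}$. In particular they are bounded, and $n\to0$ as $x\to\pm\infty$. Set $V=kl-|n|^2$ and $p=k+l+2\Real n>0$. We call $\gw$ \emph{normalized} if $p\equiv1$, and \emph{diagonal} if $n\equiv0$.

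\begin{lemma}\label{l:ricci}
An invariant metric is pluriclosed if and only if $p$ is constant. If it is normalized, then
\begin{equation}\label{f:ricci}
-\rho_B^{1,1}=(\gw'/V)'.
\end{equation}
\begin{proof}
Use the coordinates $(v_1,v_2)=(w_1-w_2,w_2)$, in which $x=v_1+\bar v_1$. The metric has entries $g_{1\bar1}=k$, $g_{1\bar2}=q:=k+n$, $g_{2\bar2}=p$, and determinant $V$. Hence $\del\delb\gw=0$ if and only if $p''=0$. Since $p$ is bounded, this means that $p$ is constant.

The standard formula $-\rho_B^{1,1}=\del\del^*\gw+\delb\delb^*\gw+\ii\del\delb\log\det g$ (\cite{PCF,PCFReg}) reads in coordinates
\[
-\rho_B^{1,1}=\ii\,(\del_{\bar j}\eta_i+\del_i\overline{\eta_j})\,dv_i\wedge d\bar v_j,\qquad
\eta_i=g^{m\bar e}\del_m g_{i\bar e}-\tfrac12\del_i\log\det g.
\]
For $p=1$ we have $V=k-|q|^2$, $g^{1\bar1}=1/V$ and $g^{1\bar2}=-\bar q/V$. Therefore
\[
2\Real\eta_1=\frac{2k'-2\Real(\bar qq')-V'}{V}=\frac{k'}{V},\qquad \eta_2=\frac{\bar q'}{V}.
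\]
The $1\bar1$, $1\bar2$ and $2\bar2$ entries of $-\rho_B^{1,1}$ are thus $(k'/V)'$, $(q'/V)'$ and $0$, which is \eqref{f:ricci}.
\end{proof}
\end{lemma}

For a normalized diagonal metric we have $l=1-k$ and $V=k(1-k)$. Setting $u=\log\frac{k}{1-k}$, so that $u'=k'/V$, we obtain
\begin{equation}\label{f:diag}
\gw'=k'\,\Theta,\qquad -\rho_B^{1,1}=u''\,\Theta,\qquad
\Theta:=\ii\,(dw_1\wedge d\bar w_1-dw_2\wedge d\bar w_2).
\end{equation}

\subsection{Existence and uniqueness}

Put $\mu=b-a$, and define smooth invariant functions on $M$ by
\[
D=as+b(1-s),\qquad \kappa=\frac{as}{D},\qquad \ell=\frac{ab}{D}=a+\mu\kappa.
\]

\begin{prop}\label{p:existence}
The form $\gw_{\ga\gb}$ is an invariant pluriclosed metric satisfying \eqref{f:soliton} with $X=-\mu Y$.
\begin{proof}
By inspection \eqref{f:formula} is smooth, positive and invariant. Since $|z_1|^2=e^{2ar}s$ and $|z_2|^2=e^{2br}(1-s)$, it can be written as
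\begin{equation}\label{f:wform}
\gw_{\ga\gb}=\ii\,\bigl(\kappa\,dw_1\wedge d\bar w_1+(1-\kappa)\,dw_2\wedge d\bar w_2\bigr).
\end{equation}
So it is normalized, and hence pluriclosed. Its function $u$ is $U:=\log\frac{as}{b(1-s)}$. We have $dU/ds=1/(s(1-s))$, while $dx/ds=D/(ab\,s(1-s))$ by \eqref{f:xj}. Therefore
\begin{equation}\label{f:ODE}
U'=\ell=a+\mu\kappa.
\end{equation}
Thus $U''=\mu\kappa'$, and \eqref{f:diag} gives $-\rho_B^{1,1}=\mu\gw_{\ga\gb}'=\mu L_Y\gw_{\ga\gb}$.
\end{proof}
\end{prop}

\begin{lemma}\label{l:param}
The assignment $\gw\mapsto h=u-U$ is a bijection from normalized diagonal invariant metrics on $M$ to smooth invariant functions on $M$.
\begin{proof}
A diagonal metric is obtained by multiplying the two terms of \eqref{f:formula} by $k/\kappa$ and $(1-k)/(1-\kappa)$. It is a smooth metric on $M$ exactly when these ratios are smooth and positive on $M$. Now $e^h$ is their quotient, and conversely
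\begin{equation}\label{f:ratios}
\frac{k}{\kappa}=\frac{e^h}{1-\kappa+\kappa e^h},\qquad
\frac{1-k}{1-\kappa}=\frac{1}{1-\kappa+\kappa e^h}.
\end{equation}
So the ratios are smooth and positive exactly when $h$ is smooth.
\end{proof}
\end{lemma}

We write $\gw_h$ for the metric corresponding to $h$.

\begin{prop}\label{p:uniqueness}
Every normalized invariant steady soliton is $\phi_c^*\gw_{\ga\gb}$ for some $c\in\R$.
\begin{proof}
Averaging \eqref{f:soliton} over $T^3$, we may assume that $X$ is invariant. Its coefficients in the frame $\del_{w_j}$ are then holomorphic functions depending only on $x$, hence constants. So $L_X\gw=-\nu\gw'$ for a real constant $\nu$, and Lemma \ref{l:ricci} gives $(\gw'/V)'=\nu\gw'$.

In particular $(n'/V)'=\nu V\cdot(n'/V)$, so $n'$ is a constant multiple of a positive function. Since $n\to0$ at both ends, $n\equiv0$. By \eqref{f:diag} the equation is now $u''=\nu k'$, that is, $u'=\nu k+C$.

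The function $h=u-U$ is bounded by Lemma \ref{l:param}. Hence $k$, like $\kappa$, tends to $0$ at $-\infty$ and to $1$ at $+\infty$. By \eqref{f:ODE}, $h'$ tends to $C-a$ and to $\nu+C-b$ respectively, and boundedness of $h$ forces both limits to vanish. Thus $u$ and $U$ solve the same autonomous equation $u'=a+\mu e^u/(1+e^u)$. As $U$ takes all real values, $u(x)=U(x+c)$ for some $c$.
\end{proof}
\end{prop}

\section{Generalized K\"ahler structures from involutions}

A triple $(g,I,J)$, with $I$ and $J$ integrable and $g$-orthogonal, is \emph{generalized K\"ahler} if $H=d^c_I\gw_I$ is closed and $d^c_J\gw_J=-H$. Here $d^c=\ii(\delb-\del)$. In dimension four the triple is \emph{even} if $I$ and $J$ give the same orientation, and \emph{odd} otherwise.

\subsection{The odd and even structures of the soliton}

\begin{prop}\label{p:GK}
Consider the involutions of $\R\times S^3$ given by
\[
F_{\odd}(r,\xi_1,\xi_2)=(r,\xi_1,\bar\xi_2),\qquad
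F_{\even}(r,\xi_1,\xi_2)=(-r,\bar\xi_1,\xi_2).
\]
Each descends to a diffeomorphism from the Hopf surface with parameters $(\ga,\gb)$ to the one with parameters $(\ga,\bar\gb)$. The complex structures $J_{\odd}=F_{\odd}^*I_{\ga\bar\gb}$ and $J_{\even}=F_{\even}^*I_{\ga\bar\gb}$ complete $(g_{\ga\gb},I_{\ga\gb})$ to an odd and an even generalized K\"ahler structure respectively.
\begin{proof}
By \eqref{f:deck}, $F_{\odd}$ conjugates $\gamma_{\ga\gb}$ to $\gamma_{\ga\bar\gb}$, and $F_{\even}$ conjugates it to $\gamma_{\ga\bar\gb}^{-1}$. This proves the first claim. The solitons of the two surfaces lift to the same Hermitian structure $(g,I)$ on $\R\times S^3$, since \eqref{f:formula} involves only $a$ and $b$. From \eqref{f:xj},
\[
\kappa\,dx_1+(1-\kappa)\,dx_2=dr+\frac{ds}{2D}-\frac{ds}{2D}=dr.
\]
Completing the square in \eqref{f:wform}, and using $d^cx=2(dy_1-dy_2)$, we find
\begin{align*}
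g&=2\,dr^2+\tfrac12\kappa(1-\kappa)\,dx^2+2\kappa\,dy_1^2+2(1-\kappa)\,dy_2^2,\\
H&=2\kappa'\,d^cx\wedge(dx_1\wedge dy_1-dx_2\wedge dy_2)=-2\,d\kappa\wedge dy_1\wedge dy_2.
\end{align*}
Both involutions fix $x$ and $\kappa$. The first changes the sign of $y_2$, and the second changes the signs of $r$ and $y_1$. So each satisfies $F^*g=g$ and $F^*H=-H$, on a dense set and hence everywhere. It follows that $J=F^*I$ is $g$-orthogonal and that $d^c_J\gw_J=F^*H=-H$. Finally, $F_{\odd}$ reverses orientation and $F_{\even}$ preserves it.
\end{proof}
\end{prop}

\begin{rmk}
As $H\not\equiv0$, we have $J_{\even}\neq\pm I_{\ga\gb}$. Commuting orthogonal complex structures with the same orientation agree up to sign in dimension four, so the Poisson tensor $\frac12[I_{\ga\gb},J_{\even}]g^{-1}$ is not identically zero.
\end{rmk}

\subsection{Invariant structures of odd type}

For an odd generalized K\"ahler structure in dimension four, $I$ and $J$ commute, and $\Pi=IJ$ is an involution whose eigenspaces are two $g$-orthogonal $I$-complex lines. These line bundles are holomorphic by \cite[Theorem 4]{AG}.

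\begin{lemma}\label{l:odd}
If $(g,I_{\ga\gb},J)$ is an invariant odd generalized K\"ahler structure, then $g$ is diagonal.
\begin{proof}
The endomorphism $\Pi$ is holomorphic and invariant, so its matrix in the frame $z_j\del_{z_j}$ is constant. Thus $\Pi\,\del_{z_j}=\sum_i c_{ij}(z_i/z_j)\del_{z_i}$, and regularity along $z_j=0$ forces $c_{ij}=0$ for $i\neq j$. The coordinate directions are therefore the eigenspaces of $\Pi$, and so are orthogonal.
\end{proof}
\end{lemma}

\section{Convergence of the invariant flow}

In odd type, the generalized K\"ahler-Ricci flow is the pluriclosed flow of $(g,I)$, with $I$ and $J$ held fixed \cite{Split}. So it remains to study pluriclosed flow with diagonal initial data.

Let $\Delta=g_{\ga\gb}^{i\bar j}\del_i\del_{\bar j}$ be the Chern Laplacian of the soliton. Besides Schauder estimates and short-time existence for scalar parabolic equations, we use the following facts about linear equations (\cite{KS}, \cite[Chapters II and VII]{Lieberman}). Let $f$ be a smooth solution on $M\times[t_0,t_1)$ of
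\begin{equation}\label{f:linear}
\del_tf=A\,\Delta f-\mu Yf+Bf,
\end{equation}
where $A$ and $B$ are smooth, $\Lambda^{-1}\le A\le\Lambda$ and $|B|\le\Lambda$.
\begin{itemize}
\item \emph{Maximum principle.} If $f\ge0$ at time $t_0$, then $f\ge0$ at all later times.
\item \emph{H\"older estimate.} For some $\theta\in(0,1)$ and each $\epsilon>0$, the parabolic $C^\theta$ norm of $f$ on $M\times[t_0+\epsilon,t_1)$ is at most $C_\epsilon\sup|f|$.
\item \emph{Harnack inequality.} If $f\ge0$ and $t_1>t_0+2$, then $\sup_Mf(t_0+1)\le C\inf_Mf(t_0+2)$.
\end{itemize}
Here $\theta$, $C_\epsilon$ and $C\geq1$ depend on $A$ and $B$ only through $\Lambda$, and do not depend on $f$, $t_0$ or $t_1$.

\begin{prop}\label{p:flow}
The pluriclosed flow $\gw_t$ starting at a normalized diagonal invariant metric exists on $[0,\infty)$. For some $c\in\R$, the forms $\phi_{-\mu t}^*\gw_t$ converge exponentially in $C^\infty$ to $\phi_c^*\gw_{\ga\gb}$.
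\begin{proof}
\emph{Reduction to a scalar equation.}
A family $\gw_t$ solves pluriclosed flow if and only if $\widetilde\gw_t=\phi_{-\mu t}^*\gw_t$ solves $\del_t\widetilde\gw=-\rho_B^{1,1}-\mu L_Y\widetilde\gw$. We look for a solution $\widetilde\gw_t=\gw_{h(t)}$. By \eqref{f:diag} the equation becomes $\del_tk=u''-\mu k'$, or
\[
\del_tu=\frac{u''}{k(1-k)}-\mu u'.
\]
For invariant $h$ we have $h''=\kappa(1-\kappa)\Delta h$, and \eqref{f:ODE} gives $U''=\kappa(1-\kappa)\mu\ell$. Substituting $u=U+h$ and using \eqref{f:ratios}, we arrive at
\begin{equation}\label{f:scalar}
\del_th=Q(h)\,(\Delta h+\mu\ell)-\mu\,(Yh+\ell),\qquad
Q(h):=e^{-h}(1-\kappa+\kappa e^h)^2>0.
\end{equation}
This is a strictly parabolic equation with smooth coefficients on the compact manifold $M$. With initial value given by Lemma \ref{l:param}, it has a unique smooth solution on a maximal interval $[0,T)$. This solution is invariant, because the equation is. Since pluriclosed flow is determined by its initial data \cite[Theorem 1.2]{PCF}, we have $\gw_t=\phi_{\mu t}^*\gw_{h(t)}$.

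The solitons $\phi_c^*\gw_{\ga\gb}$ give stationary solutions of \eqref{f:scalar}, namely
\[
h_c=U(x+c)-U(x)=\int_0^c\ell\circ\phi_\sigma\,d\sigma.
\]
They satisfy $h_0=0$ and
\begin{equation}\label{f:slope}
m_-\le\del_ch_c\le m_+,\qquad m_-=\min(a,b),\quad m_+=\max(a,b).
\end{equation}
Subtracting the equations for $h$ and $h_c$ shows that $f=h-h_c$ solves \eqref{f:linear} with
\begin{equation}\label{f:coeffs}
A=Q(h),\qquad B=(\Delta h_c+\mu\ell)\int_0^1(\del_hQ)(h_c+\sigma f)\,d\sigma.
\end{equation}
The constant $\Lambda$ for these coefficients is controlled by $\sup|h|$ and $|c|$.

\smallskip
\emph{Long-time existence.}
By \eqref{f:slope} we may define real numbers $c_-(t)\le c_+(t)$ by
\[
c_-(t)=\max\{c\ |\ h_c\le h(t)\},\qquad c_+(t)=\min\{c\ |\ h_c\ge h(t)\}.
\]
The maximum principle, applied to $\pm(h-h_c)$ on compact time intervals, shows that $c_-$ is nondecreasing and $c_+$ is nonincreasing. In particular $h$ is bounded on $M\times[0,T)$, so a single $\Lambda$ serves for all times and all $c\in[c_-(0),c_+(0)]\cup\{0\}$.

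Taking $c=0$, the H\"older estimate bounds $h$ in $C^\theta$, uniformly away from $t=0$. The coefficients \eqref{f:coeffs} are smooth functions of the point and of $h$, and involve no derivatives of $h$. Repeated use of the Schauder estimates therefore bounds every derivative of $h$ uniformly on $M\times[0,T)$. Hence $T=\infty$.

\smallskip
\emph{Convergence.}
Fix $t$, and let $\delta(t)=c_+(t)-c_-(t)$. From time $t$ onward, the functions
\[
f_-=h-h_{c_-(t)},\qquad f_+=h_{c_+(t)}-h
\]
are nonnegative solutions of equations of the form \eqref{f:linear}, and $f_-+f_+\ge m_-\delta(t)$ by \eqref{f:slope}. So one of them has supremum at least $m_-\delta(t)/2$ at time $t+1$. By the Harnack inequality, that function is at least $m_-\delta(t)/(2C)$ everywhere at time $t+2$. Put $\varepsilon=m_-/(2Cm_+)$. Using \eqref{f:slope} again, we conclude that
\[
c_-(t+2)\ge c_-(t)+\varepsilon\delta(t)\qquad\text{or}\qquad c_+(t+2)\le c_+(t)-\varepsilon\delta(t).
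\]
In either case $\delta(t+2)\le(1-\varepsilon)\delta(t)$. Thus $c_\pm(t)$ have a common limit $c$, and $|h(t)-h_c|\le m_+\delta(t)$ decays exponentially. The linear equation for $h-h_c$ has coefficients bounded in every $C^j$, so the Schauder estimates give the same decay for all derivatives. By \eqref{f:ratios}, $\gw_{h(t)}$ converges exponentially in $C^\infty$ to $\gw_{h_c}=\phi_c^*\gw_{\ga\gb}$.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
Existence is Proposition \ref{p:existence}. By Lemma \ref{l:ricci}, any invariant pluriclosed metric is a constant $\lambda>0$ times a normalized one. Since $\rho_B$ is unchanged by scaling, uniqueness follows from Proposition \ref{p:uniqueness}. Items (1) and (2) are Proposition \ref{p:GK}, the biholomorphisms being $F_{\odd}$ and $F_{\even}$. In (3) the initial metric is diagonal by Lemma \ref{l:odd}, and Proposition \ref{p:flow} applies to the rescaled flow $\lambda^{-1}\gw_{\lambda t}$.
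\end{proof}

\end{document}
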